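# Posterior Normality under Arbitrary Adaptive Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bernstein–von Mises theorem says that a large independent sample makes the posterior normal, whatever the prior. Does this survive when each experiment is chosen in light of the earlier outcomes? We answer the question for models with a linear index and bounded regressors. The posterior is close to a prior-free normal law as soon as the smallest eigenvalue of the design matrix is large. This holds with high prior probability, uniformly over all sampling rules and stopping times, and almost surely at almost every parameter. Neither a stability condition nor a bound on the largest eigenvalue is needed. The model must be differentiable in quadratic mean, with a remainder that satisfies a Dini condition. This condition is sharp: under differentiability in quadratic mean alone, posterior normality can fail at every parameter. For smooth models, the normal law can be centered at the maximum likelihood estimator, and the conclusion holds at every parameter under the Lai–Wei condition.

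## 1 Introduction

The Bernstein–von Mises theorem is the usual reason for not worrying about the prior. Suppose the observations are i.i.d., the model is differentiable in quadratic mean, and uniformly consistent tests exist. Then the posterior approaches a normal law whose precision is the Fisher information (van der Vaart, 1998, Theorem 10.1). Many data sets, however, are collected adaptively. A bandit algorithm, a pricing system or a sequential trial chooses a regressor $X_t$ after seeing the earlier outcomes, and then observes

$$y_t\sim f_{X_t\beta}.$$

It may study one direction of the parameter space intensively and neglect another, and the noise may decide which is which. Is the posterior still asymptotically normal?

The classical proof expands the log-likelihood on one shrinking neighborhood of $\beta$. Here the relevant neighborhood is a random ellipsoid. Its axes can have arbitrarily different lengths, and its orientation is correlated with the data. Let $G_t=\sum_{s\le t}X_s^\top X_s$ be the design matrix and $\lambda_t$ its smallest eigenvalue. Du, Nair and Janson (2025) prove posterior normality for Gaussian linear regression under the condition of Lai and Wei (1982),

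$$\lambda_t\to\infty,\qquad \log\lambda_{\max}(G_t)=o(\lambda_t).\tag{1}$$

They also treat exponential-family bandits with finitely many arms, where the likelihood factors across arms. They leave open the case of a general family $f_\eta$ under weak regularity, such as differentiability in quadratic mean (their Appendix F).

We show that differentiability in quadratic mean is not enough, and we identify what must be added. Write the squared remainder in the expansion of $\sqrt{f_{\eta+u}}$ as at most $|u|^2\Omega(|u|)$. Differentiability in quadratic mean asks that $\Omega(r)\to0$. Adaptive sampling asks for the *Dini condition*

$$\int_0^1\frac{\Omega(r)}r\,dr<\infty.$$

When it holds, $\lambda_t\to\infty$ alone gives posterior normality at almost every parameter, under every sampling rule with bounded regressors. For every modulus that violates it, there are a model and a rule satisfying (1) under which posterior normality fails at every parameter. The condition is mild. It holds in logistic, probit and Poisson bandits, and in regressions with Cauchy or Laplace errors.

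Our results differ from general theorems on posterior normality for dependent data (Heyde and Johnstone, 1979; Weng and Tsai, 2008). Those theorems impose conditions on the observed information and on the tails of the likelihood, which must be verified for each process. Here the only thing to check about the sampling rule is that $\lambda_t$ is large.

The results also bear on an older question, namely how much variation in the regressors is needed for consistency. Lai and Wei (1982) prove consistency of least squares under (1), and Chen, Hu and Ying (1999) treat generalized linear models. With Gaussian errors, $\lambda_t\to\infty$ is necessary and sufficient at almost every parameter (Sternby, 1977). Hu (1996) extends sufficiency for Bayes estimates to strongly unimodal errors and to discrete priors, and Hu (1998) gives conditions for nonlinear designs. We obtain the necessary and sufficient condition for every regular family, with no concavity assumption. For smooth families it also applies to the maximum likelihood estimator.

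Section 2 describes the model and the examples. Section 3 states the results and explains the main argument. All proofs are in the Appendix.

## 2 Model

Let $\{f_\eta:\eta\in\mathbb R^k\}$ be a jointly measurable family of densities with respect to a $\sigma$-finite measure $\nu$ on a standard Borel space. The parameter $\beta\in\mathbb R^d$ is unknown. At each date $t=1,2,\dots$, an experimenter chooses a $k\times d$ matrix $X_t$ with operator norm $\|X_t\|\le1$. She then observes $y_t$, whose conditional density given $X_t$ and the past is $f_{X_t\beta}$. Any other fixed bound on $\|X_t\|$ reduces to this one by rescaling $\beta$.

### 2.1 Sampling rules and posterior beliefs

A *sampling rule* is a sequence of Markov kernels that give the law of $X_t$ as a function of the history $(X_s,y_s)_{s<t}$. The kernels do not depend on $\beta$ and are otherwise arbitrary. In particular, they may randomize and may depend on a planned horizon. Let $\mathcal F_t$ be generated by the history through date $t$.

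We write $P_\beta$ for the law of the data at the parameter $\beta$. A *prior* $\pi$ is any probability density on $\mathbb R^d$, and $P^\pi$ is the joint law of $\beta\sim\pi$ and the data. The posterior density is

$$\pi_t(b)\propto\pi(b)\prod_{s\le t}f_{X_sb}(y_s).$$

We set $\pi_t=\pi$ at histories where the right side cannot be normalized. For probability laws, $\|P-Q\|=\sup_A|P(A)-Q(A)|$. The norm of $L^2(\nu)$ is $\|\cdot\|_2$, and $\preceq$ is the positive semidefinite order.

### 2.2 Regular families

Put $s_\eta=\sqrt{f_\eta}$. We call the family *regular* if it satisfies the following assumption.

**Assumption 1.**

- **(F1)** Distinct values of $\eta$ give distinct distributions.
- **(F2)** There is a jointly measurable score $\psi_\eta(y)\in\mathbb R^k$ with mean zero under $f_\eta$. Its covariance matrix $\mathcal I(\eta)$ is positive definite and continuous in $\eta$.
- **(F3)** Put $D_{\eta,u}=s_{\eta+u}-s_\eta-\frac12(u^\top\psi_\eta)s_\eta$ and
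$$\Omega_R(r)=\sup_{|\eta|\le R,\ 0<|u|\le r}\frac{\|D_{\eta,u}\|_2^2}{|u|^2}.$$
Then $\int_0^1\Omega_R(r)\,dr/r<\infty$ for every $R$.

Conditions (F1) and (F2) are standard. Condition (F3) adds only a logarithmic rate to locally uniform differentiability in quadratic mean. For instance, $\Omega_R(r)=O(\log^{-2}(1/r))$ suffices. The accumulated Fisher information at $b$ is

$$J_t(b)=\sum_{s\le t}X_s^\top\mathcal I(X_sb)X_s.$$

### 2.3 Examples

**Example 1 (Generalized linear bandits).** Let $k=1$, and let $y_t$ follow a logistic, probit or Poisson model with index $X_t\beta$. The map $\eta\mapsto s_\eta$ is twice continuously differentiable in $L^2(\nu)$, so $\Omega_R(r)=O(r^2)$. The same holds for multinomial logit choice among $k$ offered products and an outside option, where the rows of $X_t$ describe the products. □

**Example 2 (Regression with non-Gaussian errors).** Let $y_t=X_t\beta+\varepsilon_t$. With Student or Cauchy errors, $\Omega_R(r)=O(r^2)$, although the likelihood may have many local maxima. With Laplace errors, the likelihood is not differentiable. The remainder is then $O(|u|)$ on an interval of length $|u|$ and $O(u^2s_\eta)$ elsewhere, so $\Omega_R(r)=O(r)$. All of these families are regular. □

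## 3 Main Results

### 3.1 Posterior normality under every sampling rule

We first fix a center for the normal approximation. Let $\pi^\circ$ be the standard normal density, which serves only as a reference. When $\lambda_t>0$, let $\hat\beta_t$ be the first point $m$, in a fixed enumeration of $\mathbb Q^d$, at which

$$\big\|\pi_t^\circ-N(m,J_t(m)^{-1})\big\|$$

is within $1/\lambda_t$ of its infimum over $m$. Put $N_t=N(\hat\beta_t,J_t(\hat\beta_t)^{-1})$. This law is computed from the data alone and does not depend on the prior $\pi$. The proof of the following theorem is in Appendix C.

**Theorem 1 (Posterior normality).** *Suppose Assumption 1 holds. For every prior $\pi$ and every $\varepsilon>0$, there is $\lambda<\infty$ such that, under every sampling rule,*

$$P^\pi\Big(\|\pi_t-N_t\|\le\varepsilon\ \text{ and }\ |\hat\beta_t-\beta|\le\varepsilon\ \text{ for every }t\text{ with }\lambda_t\ge\lambda\Big)\ge1-\varepsilon.$$

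*Consequently, for every sampling rule and Lebesgue-almost every $\beta$ with $\pi(\beta)>0$,*

$$\|\pi_t-N_t\|\to0\quad\text{and}\quad\hat\beta_t\to\beta\qquad P_\beta\text{-almost surely on }\{\lambda_t\to\infty\}.$$

The threshold $\lambda$ does not depend on the rule, and the bound holds at all dates at once. So the first statement covers optional stopping, and also batched designs that change with the horizon. The second statement follows from the first by Fubini's theorem, as in Doob (1949) and Sternby (1977).

Theorem 1 rests on a description of the posterior that holds whether or not $\lambda_t$ is large. The proof is in Appendix B.

**Proposition 2 (Shape of the posterior).** *Suppose Assumption 1 holds. For every prior $\pi$ and every $\varepsilon>0$, there is $K<\infty$ with the following property. Under every sampling rule, there are $\mathcal F_t$-measurable vectors $v_t$ and matrices $H_t\succeq0$ such that, with $P^\pi$-probability at least $1-\varepsilon$, the following hold for every $t$:*

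1. *$\|\pi_t-q_t\|\le\varepsilon$ for a density*
$$q_t(b)\propto\exp\big(v_t^\top b-\tfrac12b^\top H_tb+\ell_t(b)\big)$$
*in which $\ell_t$ is $K$-Lipschitz.*
2. *$\pm(H_t-J_t(\beta))\preceq\varepsilon J_t(\beta)+KI$.*

In words, the posterior is nearly a Gaussian factor times a factor whose roughness does not grow with time. When $\lambda_t$ is large, the Gaussian factor is narrow in every direction, and the other factor is almost constant where it matters.

To prove this, we change the law of the entire experiment. At most dates, the past data give an accurate forecast $\hat\eta_t$ of the index $X_t\beta$. This is true even if $\beta$ itself is poorly known, because every large forecast error reveals information about $\beta$. At such a date, we replace the outcome density by one whose logarithm is exactly quadratic in $u_t=X_t\beta-\hat\eta_t$. The replacement costs about $|u_t|^2\Omega(|u_t|)$ in squared Hellinger distance. In an i.i.d. sample, $|u_t|$ is of order $t^{-1/2}$, so the total cost is

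$$\sum_t t^{-1}\Omega(t^{-1/2}),$$

which converges exactly when the Dini integral does. An entropy bound shows that the same integral controls the cost under every sampling rule. The expected number of dates with inaccurate forecasts is bounded. At those dates we smooth the outcome density, and they produce the Lipschitz factor.

**Remark (The null set cannot be dropped).** Consider a Gaussian regression with an intercept and a regressor $x_t$, and the rule $x_{t+1}=\bar x_t+\bar y_t$. At $\beta=0$, this is Example 1 of Lai and Wei (1982). The regressors converge and $\lambda_t\to\infty$, but the least-squares slope converges to a wrong value. The posterior under a normal prior has the same limit. Truncating the regressors at a large constant preserves this behavior with positive probability.

### 3.2 Learning and coverage

The condition $\lambda_t\to\infty$ cannot be weakened, even if only consistency is wanted. Let $\lambda_\infty=\lim_t\lambda_t$. Both corollaries below are proved in Appendix C.

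**Corollary 3 (The exact condition for learning).** *Suppose Assumption 1 holds, and fix a sampling rule. For almost every $\beta$, $\hat\beta_t\to\beta$ holds $P_\beta$-almost surely on $\{\lambda_\infty=\infty\}$. Conversely, for every sequence of $\mathcal F_t$-measurable estimators $T_t$,*

$$P_\beta(T_t\to\beta,\ \lambda_\infty<\infty)=0\qquad\text{for almost every }\beta.$$

Posterior normality does not imply that Wald confidence sets have correct coverage at each parameter (Du, Nair and Janson, 2025). They do have correct coverage on average, in the very weak sense of Woodroofe (1989). Let

$$C_t=\{b:(b-\hat\beta_t)^\top J_t(\hat\beta_t)(b-\hat\beta_t)\le\chi^2_{d,1-\alpha}\},$$

with $C_t=\mathbb R^d$ when $\lambda_t=0$.

**Corollary 4 (Average coverage).** *Suppose Assumption 1 holds, and let $B\subseteq\mathbb R^d$ be a Borel set of finite positive measure $|B|$. For each $n$, take any sampling rule and any finite stopping time $\tau_n$. If $\lambda_{\tau_n}\to\infty$ in $P_\beta$-probability for every $\beta\in B$, then*

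$$\frac1{|B|}\int_BP_\beta(\beta\in C_{\tau_n})\,d\beta\to1-\alpha.$$

The corollary also applies to every subset of $B$ of positive measure. So the parameters in $B$ at which the limit superior of coverage is below $1-\alpha$ form a null set.

### 3.3 Failure without the Dini condition

We next ask whether (F3) can be relaxed. Call $\omega:(0,1]\to(0,1]$ a *modulus* if it is nondecreasing, $\omega(r)/r$ is nonincreasing, $\omega(0+)=0$ and $\omega(1)=1$. By Theorem 1, a bound $\Omega_R\le C\omega$ guarantees posterior normality if $\omega$ satisfies the Dini condition. The next theorem shows that it does so for no other modulus. The proof is in Appendix D.

**Theorem 5 (Sharpness).** *Let $\omega$ be a modulus with $\int_0^1\omega(r)\,dr/r=\infty$, and let $k=d=1$. There are a family, a sampling rule and deterministic dates $t_n\to\infty$ such that:*

1. *The family satisfies (F1) and (F2), and $\Omega_R(r)\le C\omega(r)$ for all $R$ and all $r\le1$.*
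2. *For every $\beta$, $\lambda_t\to\infty$ holds $P_\beta$-almost surely.*
3. *For every $\beta$ and every bounded prior that is continuous and positive at $\beta$, the total variation distance from $\pi_{t_n}$ to the set of logistic distributions tends to zero in $P_\beta$-probability.*

The logistic distributions are at a positive distance from the normal ones. So posterior normality fails for every choice of center and variance. With $\omega(r)=1/\log(e/r)$, for example, the family is uniformly differentiable in quadratic mean. Condition (1) also holds, because $d=1$.

In the example, an observation is occasionally far more precise than usual. The experimenter scales the regressor so that such an observation would outweigh all earlier data, and pauses when one arrives. A related effect makes the strong law fail for weighted averages under a first moment alone (Jamison, Orey and Pruitt, 1965).

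### 3.4 Smooth families and maximum likelihood

Under classical smoothness conditions, the normal law can be centered at the maximum likelihood estimator. Condition (1) then removes the exceptional null set.

**Assumption 2.** For every $y$, the function $\eta\mapsto\log f_\eta(y)$ is three times continuously differentiable, and $-E_\eta[\nabla^2\log f_\eta]=\mathcal I(\eta)$. For every $R$, its second and third derivatives are bounded on $\{|\eta|\le R\}$ by a function $F_R(y)$ with $\sup_{|\eta|\le R}E_\eta[F_R^2]<\infty$.

This holds in Examples 1 and 2, except with Laplace errors. The proof of the following theorem is in Appendix E.

**Theorem 6 (Maximum likelihood).** *Suppose Assumptions 1 and 2 hold, and fix a sampling rule. Let $\Theta\subseteq\mathbb R^d$ be compact. Let $\pi$ be a bounded prior that vanishes off $\Theta$ and is continuous and positive on its interior. Let $\tilde\beta_t$ maximize the likelihood over $\Theta$. Consider the conclusion*

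$$\tilde\beta_t\to\beta,\qquad\big\|\pi_t-N(\tilde\beta_t,J_t(\tilde\beta_t)^{-1})\big\|\to0.\tag{2}$$

1. *For almost every $\beta\in\operatorname{int}\Theta$, (2) holds $P_\beta$-almost surely on $\{\lambda_t\to\infty\}$.*
2. *For every $\beta\in\operatorname{int}\Theta$, $P_\beta$-almost surely, (2) holds along every sequence of dates along which (1) holds.*

By passing to subsequences, part 2 also gives (2) in probability when (1) holds in probability. For bounded regressors and a compact parameter set, this extends the Gaussian theorem of Du, Nair and Janson (2025) to all smooth families.

## 4 Conclusion

An adaptive experimenter controls how much is learned in each direction, but has little control over the shape of the posterior. In a regular model, the total departure from a Gaussian likelihood is bounded in probability, uniformly over sampling rules. Hence, at almost every parameter, the posterior becomes normal whenever the parameter can be learned at all. The price of adaptivity is a Dini condition on the remainder in quadratic mean.

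We have assumed a fixed dimension, a correctly specified linear index and bounded regressors. Theorem 5 shows that the Dini condition is the weakest possible bound on the size of the remainder. It does not show that every family violating (F3) fails. We do not know whether consistency, as opposed to normality, holds without (F3).

## Appendix A. Foundations

In Appendices A and B, Assumption 1 holds, $R\ge1$ is fixed, and $B_R=\{b:|b|\le R\}$. The constants $c\in(0,1]$ and $C<\infty$ depend only on the family, $d$ and $R$. We put $\mathcal G_t=\sigma(\beta,\mathcal F_t,X_{t+1})$.

The function $\Omega_R$ is nondecreasing, so (F3) gives $\Omega_R(0+)=0$. It is bounded on $(0,\infty)$, because $\|D_{\eta,u}\|_2\le2+C|u|$. For $|\eta|\le R$,

$$cI\preceq\mathcal I(\eta)\preceq CI,\qquad c|u|\le\|s_{\eta+u}-s_\eta\|_2\le C|u|.\tag{A.1}$$

The bound $C|u|$ holds for all $u$, and the bound $c|u|$ holds when $|\eta+u|\le R$. For small $u$, the latter follows from the expansion in (F3). For other $u$, it follows from (F1) and compactness.

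It is convenient to replace $\Omega_R$ by

$$\Omega(r)=r+\int_1^\infty\frac{\Omega_R(rz)}{z^2}\,dz=r+r\int_r^\infty\frac{\Omega_R(z)}{z^2}\,dz.$$

This function is continuous and nondecreasing, with $\Omega(0+)=0$ and $\Omega(r)\ge\max\{r,\Omega_R(r)\}$. The ratio $\Omega(r)/r$ is nonincreasing. By Tonelli's theorem, $\int_0^1\Omega(r)\,dr/r<\infty$, and hence

$$\zeta(r):=\int_0^r\log(4/a)\,d\Omega(a)\to0\qquad(r\downarrow0).$$

If a density $p'$ is proportional to $gp$, where $p$ is a density and $g\ge0$, the triangle inequality gives

$$\|p'-p\|\le\int|g-1|\,p.\tag{A.2}$$

**Lemma A.1 (Comparison of posteriors).** *Let $P$ and $Q$ be two laws of $\beta$ and the data through date $T$, with posteriors $\pi_t$ and $q_t$. Then, for $a>0$,*

$$P\Big(\max_{t\le T}\|\pi_t-q_t\|>a\Big)\le2\|P-Q\|/a.$$

*Proof.* Let $\tau$ be the first date at which the distance exceeds $a$, or $T$ if there is none. Let $P_\tau$ and $Q_\tau$ be the laws of the history stopped at $\tau$. Then

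$$E_P\|\pi_\tau-q_\tau\|=\|P_\tau\otimes\pi_\tau-P_\tau\otimes q_\tau\|\le\|P_\tau\otimes\pi_\tau-Q_\tau\otimes q_\tau\|+\|Q_\tau-P_\tau\|\le2\|P-Q\|.$$

Apply Markov's inequality. ∎

### A.1 One observation

For $|\eta|\le R$, put

$$A_\eta=\tfrac13\psi_\eta\psi_\eta^\top+\tfrac23\mathcal I(\eta),\qquad g_{\eta,u}=f_\eta\exp\big(u^\top\psi_\eta-\tfrac12u^\top A_\eta u\big).$$

The weights $1/3$ and $2/3$ come from an exponential inequality of Delyon (2009), which is the lower bound in (A.3) below.

**Lemma A.2 (A log-quadratic approximation).** *Let $|\eta|\le R$ and $0<\rho\le1$, and write $\psi=\psi_\eta$.*

(a) *$E_\eta[|\psi|^2\min\{1,\rho^2|\psi|^2\}]\le C\Omega(\rho)$.*

(b) *$\int g_{\eta,u}\,d\nu\le1$ for every $u\in\mathbb R^k$. If $|u|\le1$, then*

$$1-\int\sqrt{f_{\eta+u}\,g_{\eta,u}}\,d\nu\le C|u|^2\Omega(|u|).$$

(c) *Let $|u|\le\rho$, let $y$ have density $f_{\eta+u}$, and put $\Gamma=\psi\psi^\top\mathbf 1\{|\psi|\le1/\rho\}$. Then*

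$$P(|\psi|>1/\rho)\le C\rho^2\Omega(\rho),\qquad E\|\Gamma\|_F^2\le C\rho^{-2}\Omega(\rho),\qquad\|E\Gamma-\mathcal I(\eta)\|\le C\sqrt{\Omega(\rho)}.$$

*Proof. Part (a).* Fix $a>0$. If $|\psi|>a$, then one of the $2k$ signed coordinate vectors $u$ of length $4\sqrt k/a$ satisfies $u^\top\psi\le-4|\psi|/a<-4$. Since $s_{\eta+u}\ge0$, we then have $D_{\eta,u}\ge s_\eta|\psi|/a$. Hence

$$E_\eta[|\psi|^2;|\psi|>a]\le32k^2\,\Omega(4\sqrt k/a)\le C\Omega(1/a).$$

The function $a\Omega(1/a)$ is nondecreasing, so

$$E_\eta[|\psi|^2\min\{1,\rho^2|\psi|^2\}]=\rho^2\int_0^{1/\rho}2a\,E_\eta[|\psi|^2;|\psi|>a]\,da\le C\Omega(\rho).$$

*Part (b).* Put $w=u^\top\psi$ and $v=E_\eta w^2$, so that $g_{\eta,u}=f_\eta e^{w-w^2/6-v/3}$. The function $\log(1+w+w^2/3)-w+w^2/6$ vanishes at zero and has derivative $w^3/(9+9w+3w^2)$. Therefore

$$0\le1+w+w^2/3-e^{w-w^2/6}\le C\min\{w^2,w^4\}.\tag{A.3}$$

The lower bound gives $\int g_{\eta,u}\le e^{-v/3}(1+v/3)\le1$.

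For $|u|\le1$, part (a) gives $E_\eta\min\{w^2,w^4\}+v^2\le C|u|^2\Omega(|u|)$. So the upper bound in (A.3) gives $1-\int g_{\eta,u}\le C|u|^2\Omega(|u|)$. Moreover,

$$\big|e^{w/2-w^2/12-v/6}-1-w/2\big|\le C(\min\{|w|,w^2\}+v).$$

Together with (F3), this gives $\|\sqrt{g_{\eta,u}}-s_{\eta+u}\|_2^2\le C|u|^2\Omega(|u|)$. The claim now follows from

$$1-\int\sqrt{f_{\eta+u}\,g_{\eta,u}}=\tfrac12\|\sqrt{g_{\eta,u}}-s_{\eta+u}\|_2^2+\tfrac12\Big(1-\int g_{\eta,u}\Big).$$

*Part (c).* We have $f_{\eta+u}\le2f_\eta(1+\rho|\psi|/2)^2+2D_{\eta,u}^2$ and $\|D_{\eta,u}\|_2^2\le\rho^2\Omega(\rho)$. The first two bounds follow from these facts and part (a). For a unit vector $z$,

$$\begin{aligned}
&\big\|(z^\top\psi)\big(\mathbf 1_{\{|\psi|\le1/\rho\}}s_{\eta+u}-s_\eta\big)\big\|_2\\
&\qquad\le\big\||\psi|s_\eta\mathbf 1_{\{|\psi|>1/\rho\}}\big\|_2+\tfrac\rho2\big\||\psi|^2s_\eta\mathbf 1_{\{|\psi|\le1/\rho\}}\big\|_2+\rho^{-1}\|D_{\eta,u}\|_2\le C\sqrt{\Omega(\rho)}.
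\end{aligned}$$

The two functions being compared have squared norms $z^\top(E\Gamma)z$ and $z^\top\mathcal I(\eta)z\le C$. This gives the third bound. ∎

### A.2 Sums along a path

**Lemma A.3 (Summation).** *Let $0\le z_t\le\rho\le1$ be random variables with*

$$E\sum_t(z_t-a)_+^2\le C\log(2/a)\qquad(0<a\le1).$$

*Then $E\sum_tz_t^2\Omega(z_t)\le4C\zeta(\rho)$.*

*Proof.* For $0\le z\le\rho$,

$$z^2\Omega(z)=\int_0^\rho z^2\mathbf 1\{z\ge a\}\,d\Omega(a)\le4\int_0^\rho(z-a/2)_+^2\,d\Omega(a).$$

Sum over $t$ and take expectations. ∎

The next lemma is a form of the entropy bound on cumulative prediction error (see Yang and Barron, 1999). Let $\mu$ be a prior supported in $B_R$, with posterior $\mu_t$. Define the predictive density and its error by

$$p_t=\int f_{X_tb}\,\mu_{t-1}(b)\,db,\qquad e_t=\|s_{X_t\beta}-\sqrt{p_t}\|_2.$$

**Lemma A.4 (Prediction errors).** *Under $P^\mu$, for every sampling rule and every $a\in(0,1]$,*

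$$E\sum_t(e_t-a)_+^2\le C\log(2/a).$$

*Proof.* By (A.1), we can partition $B_R$ into at most $(C/a)^d$ Borel cells, such that $\|s_{Xb}-s_{Xb'}\|_2\le a$ whenever $b,b'$ share a cell and $\|X\|\le1$. Let $\iota$ be the cell containing $\beta$. Let $p_t^\iota$ be the conditional density of $y_t$ given $\mathcal F_{t-1}$, $X_t$ and $\iota$. Convexity of the squared Hellinger distance gives $\|s_{X_t\beta}-\sqrt{p_t^\iota}\|_2\le a$.

By Bayes' rule, $\mu_t(\iota)/\mu_{t-1}(\iota)=p_t^\iota(y_t)/p_t(y_t)$. Kullback–Leibler divergence dominates squared Hellinger distance, so

$$E\log\frac{\mu_t(\iota)}{\mu_{t-1}(\iota)}\ge E\big\|\sqrt{p_t^\iota}-\sqrt{p_t}\big\|_2^2\ge E(e_t-a)_+^2.$$

The left side sums to at most $-E\log\mu(\iota)\le d\log(C/a)$. ∎

Part (a) of the last lemma uses the determinant inequality of Lai and Wei (1982). Part (b) compares a matrix martingale with $G_t$ in all directions at once, with no factor $\log\lambda_{\max}(G_t)$.

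**Lemma A.5 (Matrix sums).** *Fix $r\in(0,1]$, and put $V_t=r^{-2}I+G_t$ and $\sigma_t=\|X_tV_t^{-1/2}\|$.*

(a) *On every path, $\sigma_t\le r$ and $\sum_t\sigma_t^2\Omega(\sigma_t)\le C\zeta(r)$.*

(b) *Let $\xi_t$ be $\mathcal G_t$-measurable symmetric $k\times k$ matrices with $E[\xi_t\mid\mathcal G_{t-1}]=0$. Put $M_t=\sum_{s\le t}X_s^\top\xi_sX_s$. Then, for $a>0$,*

$$P(\pm M_t\preceq aV_t\text{ for every }t)\ge1-a^{-2}E\sum_t\sigma_t^4\|\xi_t\|_F^2.$$

*Proof. Part (a).* The first bound is immediate. Fix $a\in(0,1]$, and select any $n$ dates with $\sigma_t>a$. Let $U_t$ be $I$ plus the sum of $X_s^\top X_s$ over the selected dates $s\le t$. Then $U_t\preceq V_t$, so at a selected date

$$\sigma_t^2\le\operatorname{tr}(U_t^{-1}X_t^\top X_t)\le\log\det U_t-\log\det U_{t-1}.$$

Summing over the selected dates gives

$$na^2\le\sum\sigma_t^2\le d\log(1+n)\le d\sqrt n.$$

Hence $n\le d^2/a^4$, and $\sum_t(\sigma_t-a)_+^2\le d\log(1+d^2/a^4)$. Apply Lemma A.3 to the fixed path.

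*Part (b).* We may assume that the expectation is finite. Put $Y_t=\|V_t^{-1/2}M_tV_t^{-1/2}\|_F^2$. If $M$ is symmetric and $0\preceq B\preceq B'$, then

$$\operatorname{tr}(BMBM)\le\operatorname{tr}(B'MBM)\le\operatorname{tr}(B'MB'M).$$

The matrix $V_t$ is $\mathcal G_{t-1}$-measurable and $V_t^{-1}\preceq V_{t-1}^{-1}$. Expanding the square therefore gives

$$E[Y_t\mid\mathcal G_{t-1}]\le Y_{t-1}+\sigma_t^4E[\|\xi_t\|_F^2\mid\mathcal G_{t-1}].$$

Stop when $Y_t$ first exceeds $a^2$, and apply Markov's inequality. ∎

## Appendix B. Proof of the posterior approximation

*Proof of Proposition 2.* Choose $\gamma\in(0,1)$ with $25\gamma^{1/4}\le\varepsilon$, and $R\ge1$ with $\pi(B_R)\ge1-\gamma$. Let $\mu$ be $\pi$ conditioned on $B_R$, so that $\|P^\pi-P^\mu\|\le\gamma$. Probabilities refer to $P^\mu$ unless stated otherwise.

We choose a small $r\in(0,1/4]$, then a large $M$, and then a small $h>0$. The requirements on $r$ arise in Steps 3 and 5, and involve only $\gamma$, $R$, $d$ and the family. None of these choices depends on the sampling rule.

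*Step 1: fine and coarse dates.* With $c$ and $C$ as in (A.1), partition $B_R$ into $n$ Borel cells of diameter at most $\min\{r,cr/(4C)\}$. Pick a point $b_i$ in each cell. Call a cell *heavy* at date $t$ if its $\mu_{t-1}$-probability is at least $\gamma/n$. Some cell is always heavy.

By optional stopping, the probability that $\beta$ lies in a given cell and that this cell fails to be heavy at some date is at most $\gamma/n$. Hence

$$P(\text{the cell of }\beta\text{ is heavy at every date})\ge1-\gamma.\tag{B.1}$$

Call date $t$ *fine* if $|X_t(b_i-b_j)|\le r$ for all heavy cells $i,j$, and *coarse* otherwise. At a coarse date, (A.1) gives a heavy cell $i$ with $\|s_{X_tb_i}-\sqrt{p_t}\|_2\ge cr/2$. If $\beta$ lies in that cell, then $e_t\ge cr/4$. So, at a coarse date,

$$P(e_t\ge cr/4\mid\mathcal F_{t-1},X_t)\ge\gamma/n.$$

Lemma A.4 with $a=cr/8$ bounds the expected number of dates with $e_t\ge cr/4$. It therefore bounds the expected number of coarse dates, uniformly over sampling rules. Choose $M$ so that

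$$P(\text{there are at most }M\text{ coarse dates})\ge1-\gamma.\tag{B.2}$$

At a fine date, let $i$ be the first heavy cell. Let $\hat\eta_t$ be a measurable minimizer of $\|s_\eta-\sqrt{p_t}\|_2$ over the compact set

$$\{\eta:|\eta|\le R,\ |\eta-X_tb_i|\le2r\},$$

and put $u_t=X_t\beta-\hat\eta_t$. Call date $t$ *good* if it is fine and the cell of $\beta$ is heavy. This event is in $\mathcal G_{t-1}$. At a good date, $X_t\beta$ belongs to the compact set. So $|u_t|\le4r$, and minimality gives

$$c|u_t|\le\|s_{X_t\beta}-s_{\hat\eta_t}\|_2\le2e_t.$$

Lemmas A.3 and A.4 now give

$$E\sum_{t\text{ good}}|u_t|^2\Omega(|u_t|)\le C\zeta(4r).\tag{B.3}$$

*Step 2: the comparison law.* Let $\kappa_h$ be the probability density proportional to $e^{-|z|/h}$, on $\mathbb R^d$ or $\mathbb R^k$ as appropriate. Put

$$\bar\mu=\mu*\kappa_h,\qquad\bar f_\eta(y)=\int f_{\eta'}(y)\kappa_h(\eta'-\eta)\,d\eta'.$$

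The function $\log\bar\mu$ is $(1/h)$-Lipschitz. So is $\eta\mapsto\log\bar f_\eta(y)$, unless $\bar f_\eta(y)$ is identically zero or identically infinite in $\eta$. By convexity and (A.1), $\|s_\eta-\bar f_\eta^{1/2}\|_2^2\le Ch^2$ for $|\eta|\le R$.

Define a law $Q$ as follows. Draw $\beta$ from $\bar\mu$, and use the given sampling rule. Classify dates as fine or coarse, and compute $\hat\eta_t$, by the same functions of the history and $X_t$ as in Step 1. Draw $y_t$ from

$$f_t^Q=\begin{cases}g_{\hat\eta_t,\,X_t\beta-\hat\eta_t}&\text{at a fine date},\\ \bar f_{X_t\beta}&\text{at a coarse date}.\end{cases}$$

By Lemma A.2(b), this function has integral at most one for every $\beta$. With the remaining probability, the data enter an absorbing state $\dagger$.

*Step 3: the distance between the laws.* We use the Hellinger-process argument of Kabanov, Liptser and Shiryaev (1986). Put

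$$\alpha_0=1-\int\sqrt{\mu\bar\mu},\qquad\alpha_t=1-\int\sqrt{f_{X_t\beta}f_t^Q}\,d\nu.$$

At a coarse date, $\alpha_t\le Ch^2$. At a good date, $\alpha_t\le C|u_t|^2\Omega(|u_t|)$. By (B.3), for small $r$ the sum over good dates is at most $\gamma/2$ with probability at least $1-\gamma$. Since $\bar\mu\to\mu$ in $L^1$ as $h\to0$, we can choose $h$ with $\alpha_0+CMh^2\le\gamma/2$. Then (B.1) and (B.2) give

$$P\Big(\sum_{t\ge0}\alpha_t>\gamma\Big)\le3\gamma.$$

Fix a horizon $T$, and put

$$Z_t=\frac{\bar\mu(\beta)}{\mu(\beta)}\prod_{s\le t}\frac{f_s^Q(y_s)}{f_{X_s\beta}(y_s)}.$$

This is a nonnegative supermartingale with mean at most one. Let $\tau$ be the largest $t\le T$ with $\alpha_0+\dots+\alpha_t\le\gamma$. It is a stopping time, because $\alpha_t$ is $\mathcal G_{t-1}$-measurable. The process

$$\sqrt{Z_{t\wedge\tau}}\Big/\prod_{s=0}^{t\wedge\tau}(1-\alpha_s)$$

is a martingale with mean one, so $E\sqrt{Z_\tau}\ge1-\gamma$. Hence $E(1-\sqrt{Z_\tau})^2\le2\gamma$, and $E(1-Z_\tau)_+\le2\sqrt{2\gamma}$.

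Every event $A$ determined by $\beta$ and the data through $T$ satisfies $Q(A)\ge E[Z_T;A]$. For the laws through date $T$, we conclude that

$$\|P^\pi-Q\|\le\gamma+E(1-Z_T)_+\le4\gamma+2\sqrt{2\gamma}\le7\sqrt\gamma.\tag{B.4}$$

*Step 4: the posterior under $Q$.* At a history that avoids $\dagger$, the posterior under $Q$ is

$$q_t(b)\propto\bar\mu(b)\prod_{s\le t,\ s\text{ coarse}}\bar f_{X_sb}(y_s)\prod_{s\le t,\ s\text{ fine}}g_{\hat\eta_s,\,X_sb-\hat\eta_s}(y_s),$$

provided the right side can be normalized. The histories that avoid $\dagger$ and violate this proviso are $Q$-null. So, by (B.4), the proviso holds at every date with $P^\pi$-probability at least $1-7\sqrt\gamma$.

This density has the form stated in the proposition, with

$$H_t=\sum_{s\le t,\ s\text{ fine}}X_s^\top A_{\hat\eta_s}(y_s)X_s,\qquad v_t=\sum_{s\le t,\ s\text{ fine}}X_s^\top\big(\psi_{\hat\eta_s}(y_s)+A_{\hat\eta_s}(y_s)\hat\eta_s\big).$$

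On the event in (B.2), $\ell_t$ is Lipschitz with constant $(1+M)/h$. Lemma A.1 and (B.4), with $T\to\infty$, give

$$P^\pi\Big(\sup_t\|\pi_t-q_t\|>\gamma^{1/4}\Big)\le14\gamma^{1/4}.$$

*Step 5: the precision matrix.* Dates with $X_t=0$ contribute to neither $H_t$ nor $J_t$, so we ignore them. Take $V_t$ and $\sigma_t$ from Lemma A.5. At a good date, put

$$\rho_t=\max\{\sigma_t,|u_t|\}\le4r,\qquad\psi_t=\psi_{\hat\eta_t}(y_t),\qquad\Gamma_t=\psi_t\psi_t^\top\mathbf 1\{|\psi_t|\le1/\rho_t\}.$$

Put $\xi_t=\Gamma_t-E[\Gamma_t\mid\mathcal G_{t-1}]$ at good dates, and $\xi_t=0$ at other dates. By (B.3) and Lemma A.5(a), $E\sum_{t\text{ good}}\rho_t^2\Omega(\rho_t)\le C\zeta(4r)$. Applying Lemma A.2(c) conditionally on $\mathcal G_{t-1}$, we obtain

$$P(|\psi_t|>1/\rho_t\text{ at some good date})\le C\zeta(4r),\qquad E\sum_t\sigma_t^4\|\xi_t\|_F^2\le C\zeta(4r).$$

So, for small $r$, Lemma A.5(b) gives an event of probability at least $1-\gamma$ on which $\Gamma_t=\psi_t\psi_t^\top$ at every good date and

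$$\pm\sum_{s\le t}X_s^\top\xi_sX_s\preceq\tfrac12c\gamma V_t\qquad\text{for every }t.$$

Also, for small $r$, Lemma A.2(c) and the continuity of $\mathcal I$ give, at every good date,

$$\big\|\tfrac13E[\Gamma_t\mid\mathcal G_{t-1}]+\tfrac23\mathcal I(\hat\eta_t)-\mathcal I(X_t\beta)\big\|\le\tfrac12c\gamma.$$

On the events in (B.1) and (B.2), every fine date is good, and the coarse dates contribute at most $CMI$ to $J_t(\beta)$. Since $cG_t\preceq J_t(\beta)$, it follows that

$$\pm(H_t-J_t(\beta))\preceq c\gamma V_t+CMI\preceq\gamma J_t(\beta)+(\gamma r^{-2}+CM)I.$$

*Conclusion.* Put $K=\max\{(1+M)/h,\ \gamma r^{-2}+CM\}$. The exceptional events of (B.1), (B.2) and Step 5 have total $P^\mu$-probability at most $3\gamma$, and hence $P^\pi$-probability at most $4\gamma$. Together with those of Step 4, they have $P^\pi$-probability at most $4\gamma+7\sqrt\gamma+14\gamma^{1/4}\le\varepsilon$. ∎

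## Appendix C. Proof of posterior normality

Say that $W_t\to0$ *uniformly under $\pi$* if, for every $\varepsilon>0$, there is $\lambda$ such that every sampling rule satisfies

$$P^\pi(|W_t|>\varepsilon\text{ for some }t\text{ with }\lambda_t\ge\lambda)\le\varepsilon.$$

*Proof of Theorem 1.* We first show that, uniformly under any prior $\pi$ and for every $\delta>0$,

$$\pi_t(|b-\beta|>\delta)\to0,\qquad\inf_m\big\|\pi_t-N(m,J_t(m)^{-1})\big\|\to0.\tag{C.1}$$

*Removing the Lipschitz factor.* Fix $\varepsilon\in(0,1/8)$ and $R\ge1$ with $\pi(B_R)\ge1-\varepsilon$. Decreasing $\delta$ if necessary, assume that

$$\pm(\mathcal I(\eta')-\mathcal I(\eta))\preceq\varepsilon\mathcal I(\eta)\qquad(|\eta|\le R,\ |\eta'-\eta|\le\delta).$$

Let $\mathcal E$ be the event of Proposition 2 intersected with $\{\beta\in B_R\}$. Then $P^\pi(\mathcal E)\ge1-2\varepsilon$, and $J_t(\beta)\succeq c\lambda_tI$ on $\mathcal E$. So, for large $\lambda$, on $\mathcal E$ and at every date with $\lambda_t\ge\lambda$,

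$$\pm(H_t-J_t(\beta))\preceq2\varepsilon J_t(\beta),\qquad H_t\succeq\tfrac12c\lambda I.\tag{C.2}$$

Put $m_t=H_t^{-1}v_t$, with $m_t=0$ if $H_t$ is singular. By (A.2), the distance from $q_t$ to $N(m_t,H_t^{-1})$ is at most the mean of $e^{K|b-m_t|}-1$ under that normal law. After enlarging $\lambda$, we therefore also have

$$\|\pi_t-N(m_t,H_t^{-1})\|\le2\varepsilon,\qquad\pi_t(|b-m_t|>\delta/4)\le3\varepsilon.\tag{C.3}$$

*Locating the center.* Let $\tau$ be the first date with $\lambda_t\ge\lambda$, and let $B$ be the closed ball of radius $\delta/4$ about $m_\tau$. By (C.3),

$$P^\pi(\tau<\infty,\ \beta\notin B)=E[\pi_\tau(B^c);\tau<\infty]\le5\varepsilon.$$

For $t\ge\tau$, $\pi_t(B^c)$ is the conditional probability of this event given $\mathcal F_t$. By Doob's maximal inequality, it ever reaches $1/2$ with probability at most $10\varepsilon$.

Thus, outside an event of probability $17\varepsilon$, the event $\mathcal E$ occurs, $\beta\in B$, and $\pi_t(B)>1/2$ for every $t\ge\tau$. By (C.3), $B$ then meets the ball of radius $\delta/4$ about $m_t$. Hence $|m_t-\beta|\le3\delta/4$ and $\pi_t(|b-\beta|>\delta)\le3\varepsilon$. It also follows that $\pm(J_t(m_t)-J_t(\beta))\preceq\varepsilon J_t(\beta)$. With (C.2) and (C.3), this gives

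$$\|\pi_t-N(m_t,J_t(m_t)^{-1})\|\le C_d\,\varepsilon,$$

where $C_d$ depends only on $d$. This proves (C.1).

*The reference prior.* By (C.1) and the definition of $\hat\beta_t$, $\|\pi_t^\circ-N_t\|\to0$ uniformly under $\pi^\circ$. A ball to which a normal law gives probability above $1/2$ contains the mean of that law. So the first part of (C.1) gives $\hat\beta_t-\beta\to0$ uniformly under $\pi^\circ$.

*Other priors.* The density of $P^\pi$ with respect to $P^{\pi^\circ}$ is $\pi(\beta)/\pi^\circ(\beta)$, whose law does not depend on the sampling rule. So uniform convergence under $\pi^\circ$ implies uniform convergence under $\pi$.

Given $\varepsilon$, choose a function $\varphi$ that is bounded, uniformly continuous and bounded away from zero, such that $\varphi\pi^\circ$ is a prior within $\varepsilon^2$ of $\pi$. Its posterior is proportional to $\varphi\pi_t^\circ$. By (C.1) and (A.2) with $g=\varphi/\varphi(\beta)$, the distance from this posterior to $\pi_t^\circ$ tends to zero uniformly. By Lemma A.1, its distance to $\pi_t$ is at most $\varepsilon$ at every date with $P^\pi$-probability at least $1-2\varepsilon$. This proves the first assertion of the theorem.

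Applying that assertion with $\varepsilon=2^{-j}$, $j\ge1$, gives both limits $P^\pi$-almost surely on $\{\lambda_t\to\infty\}$. Fubini's theorem gives the second assertion. ∎

*Proof of Corollary 3.* The first statement is Theorem 1 with $\pi=\pi^\circ$. For the converse, we show that the posterior stays diffuse, so that no estimator can converge to $\beta$. Kaji, Kandori and Yamamoto (2026, Lemma 1) use this reasoning in a Gaussian regression with two coefficients.

Take $\pi=\pi^\circ$, fix $\lambda$ and $\varepsilon$, and let $\mathcal E$ be as above. Suppose that $\mathcal E$ occurs and $\lambda_t\le\lambda$. A unit eigenvector $z$ of $G_t$ for $\lambda_t$ satisfies $z^\top H_tz\le A:=(1+\varepsilon)C\lambda+K$. Let $p$ be the conditional density of $q_t$ on a line parallel to $z$. For every $x$ and every $a\in[0,1]$,

$$p(x+a)+p(x-a)\ge2\sqrt{p(x+a)p(x-a)}\ge2p(x)e^{-A/2-K}.$$

Integrating over $a$ gives $p(x)\le\frac12e^{A/2+K}$. So $q_t$ gives probability at most $\delta e^{A/2+K}$ to every ball of radius $\delta$. Therefore

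$$P^\pi(\lambda_t\le\lambda,\ |T_t-\beta|\le\delta)=E[\pi_t(|b-T_t|\le\delta);\lambda_t\le\lambda]\le3\varepsilon+\delta e^{A/2+K}.$$

By Fatou's lemma, the same bound holds for $P^\pi(\lambda_\infty\le\lambda,\ T_t\to\beta)$. Let $\delta\to0$, then $\varepsilon\to0$, then $\lambda\to\infty$, and apply Fubini's theorem. ∎

*Proof of Corollary 4.* Let $\pi$ be uniform on $B$. The average coverage equals $E[\pi_{\tau_n}(C_{\tau_n})]$ under $P^\pi$. By dominated convergence, $\lambda_{\tau_n}\to\infty$ in $P^\pi$-probability. So Theorem 1 gives $E\|\pi_{\tau_n}-N_{\tau_n}\|\to0$. Finally, $N_t(C_t)=1-\alpha$ whenever $\lambda_t>0$. ∎

## Appendix D. Proof of sharpness

*Proof of Theorem 5. The family.* A modulus is continuous, so we can choose $1=r_0>r_1>\cdots$ with $\omega(r_j)=2^{-j}$. Since $\omega(r)/r$ is nonincreasing, $r_{j+1}\le r_j/2$. Let $S$ equal $r_j$ with probability

$$p_j=\kappa2^{-j}r_j^2,$$

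where $\kappa$ is the normalizing constant. Then $E[S^{-2}]=2\kappa$. Let $\varepsilon$ be independent of $S$, with standard logistic density $\phi$. Let $f_\eta$ be the density of the pair

$$y=(S,Y),\qquad Y=\eta+S\varepsilon.$$

Condition (F1) is clear. The score is $-S^{-1}(\phi'/\phi)((Y-\eta)/S)$, and the Fisher information is a positive finite constant. So (F2) holds.

The function $\chi=\sqrt\phi$ has two square-integrable derivatives, so $\|\chi(\cdot-v)-\chi+v\chi'\|_2^2\le C\min\{v^2,v^4\}$. Hence, for $0<|u|\le1$,

$$\frac{\|D_{\eta,u}\|_2^2}{u^2}\le C\sum_j2^{-j}\min\{1,u^2/r_j^2\}.$$

The terms with $r_j\le|u|$ sum to at most $2\omega(|u|)$. If $r_j>|u|$, then $2^{-j}|u|/r_j\le\omega(|u|)$. The ratios $|u|/r_j$ over these $j$ sum to at most two, so these terms also sum to at most $2\omega(|u|)$. This proves part 1.

*The sampling rule.* Write $x_t$ for the scalar regressor, and put $W_t=\sum_{s\le t}x_s^2/S_s^2$. Start with $x_1=1$, so that $W_t\ge1$ for $t\ge1$. The rule then runs in stages $n=1,2,\dots$.

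During stage $n$, put $K=n+1$. At date $t$, let $j_t$ be the least $j$ with $r_j^{-2}\ge KW_{t-1}$, and choose

$$x_t=r_{j_t}\sqrt{KW_{t-1}}\le1.$$

The stage ends at its first date $\tau_n$ with $S_t\le r_{j_t}$. The rule then chooses $x_t=0$ through date $t_n$, if that date has not yet passed, and starts the next stage. The regressors depend only on the scales $(S_t)$, so their law does not depend on $\beta$.

*Every stage ends.* At each date of the stage, the conditional probability that it ends is at least $p_{j_t}$. Work on the event that it never ends. The conditional Borel–Cantelli lemma gives $\sum_tp_{j_t}<\infty$ almost surely. Hence $j_t\to\infty$ and $W_t\to\infty$. Moreover, $\sum_tp_{j_t}S_t^{-2}<\infty$ almost surely, because the terms are nonnegative and their conditional means are summable.

On the other hand, $W_t/W_{t-1}=1+Kr_{j_t}^2S_t^{-2}$. Also, $j_t\ge1$, and its minimality gives $2^{-j_t}\ge\frac12\omega((KW_{t-1})^{-1/2})$. Therefore

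$$p_{j_t}S_t^{-2}\ge\frac\kappa{2K}\,\omega\big((KW_{t-1})^{-1/2}\big)\log\frac{W_t}{W_{t-1}}\ge\frac\kappa{2K}\int_{W_{t-1}}^{W_t}\omega\big((Kw)^{-1/2}\big)\frac{dw}w.$$

The right side sums to infinity, since $\int_0^1\omega(r)\,dr/r=\infty$. This contradiction shows that $\tau_n<\infty$ almost surely. We can thus choose the dates $t_n>t_{n-1}$ recursively so that $P(\tau_n>t_n)\le1/n$.

Each stage at least doubles $W_t$, so $W_t\to\infty$. On $\{\sum_tx_t^2<\infty\}$, the increments of $W_t$ have summable conditional means, so $W_t$ is almost surely bounded there. That event is therefore null, which proves part 2.

*The posterior.* Condition on all the scales. This fixes the regressors and $\tau=\tau_n$, and leaves the errors i.i.d. logistic. The normalized likelihood of the last observation,

$$g(b)=\frac{x_\tau}{S_\tau}\,\phi\Big(\frac{Y_\tau-x_\tau b}{S_\tau}\Big),$$

is a logistic density. A draw from $g$ has the form $\beta+(S_\tau/x_\tau)(\varepsilon_\tau-\varepsilon')$, where $\varepsilon'$ is an independent logistic variable. By construction,

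$$S_\tau/x_\tau\le(KW_{\tau-1})^{-1/2}\le K^{-1/2}.$$

Let $\Lambda(b)$ be the likelihood ratio of $b$ to $\beta$ for the observations before $\tau$. It is independent of $g$. Squared Hellinger distance is subadditive over independent observations, so

$$E|\Lambda(b)-1|\le2\|\chi'\|_2\,|b-\beta|\sqrt{W_{\tau-1}}.$$

The posterior is proportional to $g(b)\Lambda(b)\pi(b)/\pi(\beta)$. By (A.2),

$$E\|\pi_\tau-g\|\le\frac{C\sup\pi}{\pi(\beta)\sqrt K}+E\sup_{|z|\le|\varepsilon-\varepsilon'|/\sqrt K}\Big|\frac{\pi(\beta+z)}{\pi(\beta)}-1\Big|.$$

This bound does not depend on the scales, and it tends to zero as $n\to\infty$. Since $\pi_{t_n}=\pi_{\tau_n}$ on $\{\tau_n\le t_n\}$, part 3 follows. ∎

## Appendix E. Proof for smooth families

*Proof of Theorem 6.* Fix $R$ with $\Theta\subseteq B_{R-1}$, and fix $\beta\in\operatorname{int}\Theta$. Let $L_t(b)$ be the log-likelihood ratio of $b$ to $\beta$, and let $B(b,\delta)$ be the open ball of radius $\delta$ about $b$. We work under $P_\beta$, on the event $\{\lambda_t\to\infty\}$.

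*The Hessian.* Let $F=F_{R+1}$, and apply Lemma A.5 to

$$\xi_t=\nabla^2\log f_{X_t\beta}(y_t)+\mathcal I(X_t\beta)\qquad\text{and to}\qquad\xi_t=\big(F(y_t)-E[F(y_t)\mid\mathcal G_{t-1}]\big)I.$$

Both sequences have bounded conditional second moments. Since $\Omega(z)\ge z$, we have $\sum_t\sigma_t^4\le C\zeta(r)$, which tends to zero with $r$. So, almost surely, for every $a>0$ there is $r$ with $\pm M_t\preceq a(r^{-2}I+G_t)$ at every date. Hence $G_t^{-1/2}M_tG_t^{-1/2}\to0$ in both cases.

The first case controls the Hessian at $\beta$. The second gives $\sum_{s\le t}F(y_s)X_s^\top X_s\preceq CG_t$ for large $t$, which controls the third derivatives. Uniformly over $b\in B_{R+1}$, we obtain

$$\pm\big(\nabla^2L_t(b)+J_t(\beta)\big)\preceq\big(C|b-\beta|+o(1)\big)G_t.\tag{E.1}$$

Recall also that $cG_t\preceq J_t(\beta)\preceq CG_t$.

*Two integral bounds.* For $b\in B_R$, $|z|\le1$ and large $t$, (E.1) gives

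$$\tfrac12\big(e^{L_t(b+z)}+e^{L_t(b-z)}\big)\ge e^{L_t(b)-Cz^\top G_tz}.$$

So, for each $\delta\in(0,1]$ and all large $t$,

$$\int_{B(b,\delta)}e^{L_t}\ge c\,e^{L_t(b)}(\det G_t)^{-1/2}\qquad(b\in B_R).\tag{E.2}$$

For small $\delta$ and large $t$, the closure of $B(\beta,\delta)$ lies in $\Theta$, and $\nabla^2L_t\preceq-cG_t$ on it. Expanding $L_t$ about its maximizer on this closed ball gives

$$\int_{B(\beta,\delta)}e^{L_t}\le C\,e^{L_t(\tilde\beta_t)}(\det G_t)^{-1/2}.\tag{E.3}$$

*Reduction to concentration.* Suppose that, along some sequence of dates and for every $\delta>0$,

$$\int_{B_R\setminus B(\beta,\delta)}e^{L_t}=o\Big(\int_{B(\beta,\delta)}e^{L_t}\Big).\tag{E.4}$$

We show that (2) holds along that sequence. Take $\delta$ small. If $|\tilde\beta_t-\beta|\ge2\delta$ infinitely often, then (E.2) at $b=\tilde\beta_t$ and (E.3) contradict (E.4). So $\tilde\beta_t\to\beta$, and eventually $\nabla L_t(\tilde\beta_t)=0$. By (E.1), uniformly over $b\in B(\beta,\delta)$,

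$$L_t(b)-L_t(\tilde\beta_t)=-\tfrac12\big(1+O(\delta)+o(1)\big)(b-\tilde\beta_t)^\top J_t(\beta)(b-\tilde\beta_t).$$

The prior is bounded, and it is continuous and positive at $\beta$. So (E.4) gives $\pi_t(B(\beta,\delta))\to1$. The law $N(\tilde\beta_t,J_t(\beta)^{-1})$ also concentrates on this ball. Apply (A.2), and let first $t\to\infty$ and then $\delta\to0$. This gives $\|\pi_t-N(\tilde\beta_t,J_t(\beta)^{-1})\|\to0$. By continuity of $\mathcal I$, we may replace $J_t(\beta)$ by $J_t(\tilde\beta_t)$.

*Part 1.* Condition (E.4) says that the posterior under the uniform prior on $B_R$ concentrates at $\beta$. By Theorem 1, this holds for almost every $\beta$, almost surely on $\{\lambda_t\to\infty\}$.

*Part 2.* By (A.1), $E_\eta\sqrt{f_{\eta'}/f_\eta}\le e^{-c|\eta'-\eta|^2}$ for $|\eta|,|\eta'|\le R$. Hence both

$$\int_{B_{R+1}}e^{L_t(b)}\,db\qquad\text{and}\qquad\int_{B_R}\exp\Big(\tfrac12L_t(b)+c(b-\beta)^\top G_t(b-\beta)\Big)\,db$$

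are nonnegative supermartingales under $P_\beta$, and so they are almost surely bounded. The first, with (E.2), gives $\sup_{B_R}e^{L_t}=O((\det G_t)^{1/2})$. The second then gives

$$\int_{B_R\setminus B(\beta,\delta)}e^{L_t}=O\big((\det G_t)^{1/4}e^{-c\delta^2\lambda_t}\big).$$

By (E.2) at $b=\beta$, the ratio of the two integrals in (E.4) is $O\big(\lambda_{\max}(G_t)^{3d/4}e^{-c\delta^2\lambda_t}\big)$. This tends to zero along every sequence of dates satisfying (1). ∎
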